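# From folds to relays: the singular limit of bistable fast–slow diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple a fast variable with an S-shaped critical manifold to a diffusing slow variable. The resulting systems include the viscous regularization of the forward–backward equation $u_t=\Delta\phi(u)$. For bounded data on the stable branches, in any dimension, we prove that the solutions are strongly compact in the singular limit. Every limit avoids the unstable branch, and its phase is exactly the output of a relay hysteresis operator. For arbitrary bounded data, oscillations never spread beyond the set where the datum lies in the spinodal interval. No regularity of phase interfaces is assumed.

## 1. Introduction

Kuehn and Münch [KM] discuss two meanings of hysteresis: rate-independent operators with memory, and fast–slow systems with an S-shaped critical manifold. They call *Netushil's conjecture* the expectation that hysteresis operators are singular limits of fast–slow systems. They prove it for planar systems whose critical set is an attracting strip.

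We treat the S-shaped case, fully coupled and in infinite dimensions:
$$
\varepsilon\,\partial_tu_\varepsilon=v_\varepsilon-\phi(u_\varepsilon),\qquad \partial_t(u_\varepsilon+\alpha v_\varepsilon)=\Delta v_\varepsilon\qquad\text{in }Q=\Omega\times(0,T).\tag{1}
$$
Here $\Omega\subset\mathbb R^d$ is open and $\alpha\ge0$. For $\alpha=0$ this is the viscous diffusion equation $u_t=\Delta(\phi(u)+\varepsilon u_t)$ of Novick-Cohen and Pego [NP]. For $\alpha=1$ it is the fast reaction system of Perthame and Skrzeczkowski [PS].

Two phenomena could prevent a hysteresis limit. A positive fraction of the points could follow the unstable branch, as canards do. Also, the phases could mix on ever finer scales.

### Previous results

* Plotnikov [P1, P2] showed that limits are measure-valued entropy solutions, that is, mixtures of all three branches. He also obtained time regularity of the weights, and their monotonicity while $v$ stays strictly away from a fold value (see [T2, §2]). The representation was extended to $\alpha=1$ in [PS]. It requires a nondegeneracy condition, which fails for $\phi(u)=u^3-u$ when $\alpha=0$.
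* Skrzeczkowski [Sk] gave other conditions for strong convergence of $v_\varepsilon$. One of his theorems *assumes* that the unstable branch is absent, as simulations suggest.
* Evans and Portilheiro [EP] derived the hysteretic interface law, *assuming* that the limit consists of pure stable phases separated by a smooth interface.
* In one dimension with a single interface, existence and uniqueness are known, as is the singular limit for special classes of data [MTT, T1, Sm, ST]. There are related results for discretizations with piecewise affine $\phi$ [HH, HJ].

Terracina [T2, §2] asks whether general data in the stable phases lead to a distributional solution of $u_t=\Delta\phi(u)$. Herrmann and Janßen [HJ] describe the vanishing viscosity limit as not completely understood.

### Results

We assume that $\phi\in C^2(\mathbb R)$, that $\phi'>0$ outside $[a,b]$, that $\phi'<0$ in $(a,b)$, and that $\phi(\pm\infty)=\pm\infty$. The fold values are
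$$\theta_+=\phi(a)>\theta_-=\phi(b).$$
Define $a^*>b$ and $b^*<a$ by $\phi(a^*)=\theta_+$ and $\phi(b^*)=\theta_-$.

Let $(u_\varepsilon,v_\varepsilon)$, $\varepsilon\to0$, be **any uniformly bounded sequence** of distributional solutions of (1). Assume that $u_\varepsilon(0)\to u_0$ in $L^1_{\rm loc}$ and, if $\alpha>0$, that $v_\varepsilon(0)\to\phi(u_0)$ in $L^1_{\rm loc}$. We impose no boundary condition. For the Neumann problem with bounded data, the uniform bound is standard [NP, PS].

**Theorem 1 (no canards, no mixing).** *Let $S=\{x:u_0(x)\notin[a,b]\}$. Along a subsequence, $u_\varepsilon\to u$ and $v_\varepsilon\to\phi(u)$ a.e. in $S\times(0,T)$. Moreover $u\notin(a,b)$ a.e. in this set.*

A step function $\chi:(0,T)\to\{0,1\}$ is the output $\mathcal R[f,\chi_0]$ of the **relay** with measurable input $f$ and initial state $\chi_0$ if:

* $\chi(0+)=\chi_0$;
* $\chi=1$ a.e. on $\{f>\theta_+\}$, and $\chi=0$ a.e. on $\{f<\theta_-\}$;
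* $\chi$ is nonincreasing on every open interval where $f\le\theta_+$ a.e., and nondecreasing on every open interval where $f\ge\theta_-$ a.e.

These rules determine $\chi$ a.e. For example, if $\chi_0=0$, the first switch occurs at the essential infimum of the set $\{f>\theta_+\}$.

**Theorem 2 (the limit is a relay).** *Suppose $u_0\notin[a,b]$ a.e. Let $u$ be a limit from Theorem 1, and put $v=\phi(u)$ and $\chi=1_{\{u\ge b\}}$.*

1. *The convergence holds in $L^p_{\rm loc}$ for all $p<\infty$. We have $v\in L^2(0,T;H^1_{\rm loc})$ and, in distributions,*
$$\partial_t\big(u+\alpha\phi(u)\big)=\Delta\phi(u).$$
2. *The number of switches of $\chi(x,\cdot)$ in $(0,T)$ is locally integrable in $x$, and for a.e. $x$,*
$$\chi(x,\cdot)=\mathcal R\big[v(x,\cdot),\,1_{\{u_0(x)>b\}}\big].$$
3. *Write $\partial_t\chi=\mu^+-\mu^-$ for the Jordan decomposition. Switches occur at the fold values: for compact $K\subset Q$,*
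$$\lim_{h\to0}\int_K\frac1h\int_{s-h}^{s+h}|v(x,t)-\theta_\pm|\,dt\;d\mu^\pm(x,s)=0.$$
4. *Put $\Psi(z)=\int_0^z\phi+\frac\alpha2\phi(z)^2$, $\kappa_+=\int_a^{a^*}(\theta_+-\phi)$ and $\kappa_-=\int_{b^*}^b(\phi-\theta_-)$. Then the exact energy balance holds:*
$$\partial_t\Psi(u)-\operatorname{div}(v\nabla v)=-|\nabla v|^2-\kappa_+\mu^+-\kappa_-\mu^-.$$

This answers Terracina's question for viscous limits with any $\phi$ as above, including $u^3-u$. It also justifies the interface law of [EP] with no hypothesis on the limit.

Some restriction on the data is necessary, since constants in $(a,b)$ are stationary. General source terms cannot be allowed either. If $\alpha=0$ and a source $1$ is added to the second equation, then $u=u_0+t$ with constant $u_0<a$ traverses the unstable branch.

We do not prove uniqueness of the limit, so convergence is along subsequences. We also use $\phi'(a)=\phi'(b)=0$, so the piecewise affine $\phi$ considered in [T2] is not covered.

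### Idea of the proof

Let $w_+=(v-\theta_+)_+$ and $w_-=(\theta_--v)_+$. Because the folds are flat, mass can leave a stable branch only where the corresponding $w_\pm$ is not polynomially small. Around almost every $x$, at all times and small scales, one of $w_\pm$ is smaller than any power of the scale. A stopping-time argument shows that the other one, acting alone, produces a polynomially small amount of mixture. These errors can be summed over time.

The entropies and the compensated compactness in §2 come from [NP, P1]. Lemma 3 is in the spirit of De Giorgi's method and [ACF]. Lemma 4 is in the spirit of the John–Nirenberg argument and [JM]. The time differences in §6 follow [AL].

## 2. Entropies

We use the maximum norm on $\mathbb R^d$, so $B_r(x)$ is a cube. Put $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$, and write $[f]_B$ for the mean of $f$ over $B$.

Fix an even mollifier $\psi\in C_c^\infty(B_1)$ that is positive on $\overline{B_{1/2}}$. Write $f^\rho$ for spatial mollification at scale $\rho$. Constants $c,C>0$ may depend on $d,\alpha,\phi$ and the uniform bound.

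The reflection $(u,v,\phi)\mapsto(-u,-v,-\phi(-\,\cdot))$ exchanges the folds, so each statement has a mirror image. Parabolic rescaling preserves the differential relations below. Rescaling $Q_r$ to $Q_1$ multiplies the measures in them by $r^{-d}$.

For nondecreasing Lipschitz $g$, let $\Gamma'=g$ and define the *entropy*
$$G(z)=\int^zg(\phi(\xi))\,d\xi+\alpha\Gamma(\phi(z)).$$
Pass to a subsequence along which $u_\varepsilon$ generates a Young measure $\nu_{x,t}$. Write $\bar f=\int f\,d\nu$, and put
$$v=\bar\phi,\qquad U=\overline{z+\alpha\phi(z)},\qquad m^g=\Delta\overline{\Gamma(\phi)}-\partial_t\bar G,\qquad m=m^{\rm id}.$$

**Lemma 1.** *We have $v_\varepsilon-\phi(u_\varepsilon)\to0$ in $L^2_{\rm loc}$ and $v\in L^2(0,T;H^1_{\rm loc})$. Moreover:*

* **(E1)** *Each $m^g$ is a nonnegative measure, finite on $K\times(0,T)$ for compact $K\subset\Omega$.*
* **(E2)** *For a.e. $(x,t)$, the measure $\nu_{x,t}$ is a Dirac mass if it charges $\mathbb R\setminus[b^*,a^*]$, or if it is carried by $(-\infty,a]$ or by $[b,\infty)$.*
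* **(E3)** *$m\ge|\nabla v|^2$, and $m^g\ge|\nabla w_+|^2$ for $g=(\cdot-\theta_+)_+$.*
* **(E4)** *$\int\xi\,\bar G(t)\le\int\xi\,G(u_0)+C_{\xi,g}\,t$ for a.e. $t$, whenever $0\le\xi\in C_c^\infty(\Omega)$.*

*Proof.* For fixed $\varepsilon$, the function $v_\varepsilon$ solves a Poisson or heat equation with bounded right side, so the chain rule applies. With $\eta_\varepsilon=\int^{u_\varepsilon}g(\phi)+\alpha\Gamma(v_\varepsilon)$, it gives
$$
\Delta\Gamma(v_\varepsilon)-\partial_t\eta_\varepsilon=g'(v_\varepsilon)|\nabla v_\varepsilon|^2+\frac{\big(g(v_\varepsilon)-g(\phi(u_\varepsilon))\big)\big(v_\varepsilon-\phi(u_\varepsilon)\big)}{\varepsilon}.
$$
Both terms on the right are nonnegative, and testing with $\xi(x)$ bounds their integrals. This proves the first assertions, (E1) and (E4).

For fixed $\rho$, the functions $\eta_\varepsilon^\rho$ are bounded in $BV_{\rm loc}$. For Lipschitz $f$, we have $f(v_\varepsilon)-f(v_\varepsilon)^\rho=O(\rho)$ in $L^2_{\rm loc}$. Passing to the limit in $\eta_\varepsilon f(v_\varepsilon)$ therefore gives
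$$\overline{G\,f(\phi)}=\bar G\;\overline{f(\phi)}.$$

Take $g=1$ and $f={\rm id}$. On each stable half-line, both $G$ and $\phi$ are strictly increasing. Hence a measure $\nu$ carried by such a half-line is a Dirac mass.

Next take $g=-(\theta_+-\cdot)_+$ and $f=(\cdot-\theta_+)_+$. Normalize $G$ to be zero on $[a^*,\infty)$, so that it is positive elsewhere. Then $Gf(\phi)=0$, so if $\nu$ charges $(a^*,\infty)$, it is carried by $[a^*,\infty)$. With the mirror statement, this proves (E2).

In particular $w_+=\overline{(\phi-\theta_+)_+}$. Now (E3) follows by weak lower semicontinuity. ∎

Since $m^g$ is linear in $g$, (E1) implies
$$\partial_tU=\Delta v,\qquad m^g\le \operatorname{Lip}(g)\,m.$$
By approximation, $m^g\ge0$ also holds for bounded nondecreasing $g$ with jumps.

Let $\mathcal T$ be the set of times that are Lebesgue points of $t\mapsto\bar f(t)\in L^1_{\rm loc}$ for every continuous $f$, and at which $v(t)\in H^1_{\rm loc}$ and (E2) holds for a.e. $x$. This set has full measure. **All time slices below are taken in $\mathcal T$**, so the entropy relations can be integrated between them.

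For $g=(\cdot-\theta_+)_+$, normalize $G$ to vanish on $(-\infty,a^*]$. Since $\phi'(a^*)>0$, the function $A=\bar G$ satisfies
$$
cw_+^2\le A\le Cw_+^2,\qquad \partial_tA+|\nabla w_+|^2\le\tfrac12\Delta w_+^2.\tag{2}
$$
Testing with a cutoff gives the Caccioppoli inequality for $w=w_\pm$. If $Q_r=Q_r(x,t)\Subset Q$ and $|s-t|<(3r/4)^2$, then
$$
\int_{B_{3r/4}}w^2(s)+\int_{Q_{3r/4}\cap\{\tau<s\}}|\nabla w|^2\le \frac C{r^{2}}\int_{Q_r\cap\{\tau<s\}}w^2.\tag{3}
$$

The entropy of $g=-1_{(-\infty,\theta_-+\delta)}$ is
$$H_\delta(z)=|\{\xi>z:\phi(\xi)<\theta_-+\delta\}|+\alpha(\theta_-+\delta-\phi(z))_+ .$$
Because $\phi'(b)=0<\phi'(b^*)$, for small $\delta$ we have
$$
\begin{aligned}
H_\delta&\ge H_\delta(a)&&\text{on }(-\infty,a],\\
H_\delta&\le H_\delta(a)+C\delta&&\text{on }[b^*,a],\\
H_\delta&\le H_\delta(a)-c\sqrt\delta&&\text{on }[b,\infty).
\end{aligned}\tag{4}
$$

**Lemma 2.** *Let $\pi$ be a compactly supported probability measure with $\int G\,d\pi\le G(z_0)$ for all entropies. Then $\pi=\delta_{z_0}$ in each of the following cases:*

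* *(i) $z_0\notin[a,b]$;*
* *(ii) $z_0=a$, $\pi((a,b))=0$, and equality holds for all entropies.*

*Proof.* By symmetry, assume $z_0\le a$. The choices $g=\pm1$ fix the mean of $z+\alpha\phi(z)$, which is strictly increasing on $(-\infty,a]$. So it suffices to show that $\pi$ is carried by $(-\infty,z_0]$.

In case (i), this follows by taking $g=(\cdot-\phi(z_0))_+$.

In case (ii), taking $g=-(\theta_--\cdot)_+$ shows that $\pi$ is carried by $[b^*,\infty)$. Then (4) gives $c\sqrt\delta\,\pi([b,\infty))\le C\delta$. Let $\delta\to0$. ∎

By (E4) and Lemma 2(i), every Young measure limit of $\nu_{\cdot,s}$ as $s\to0$ equals $\delta_{u_0}$ on $S$. Hence
$$
\int|z-u_0(x)|\,d\nu_{x,s}(z)\to0\quad\text{in }L^1(S\cap K)\text{ as }s\to0,\tag{5}
$$
for every compact $K\subset\Omega$.

## 3. One of $w_\pm$ is always negligible

If $f\in H^1(B_r)$ vanishes on a fraction $\lambda$ of $B_r$, Poincaré's inequality gives
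$$\lambda\int_{B_r}f^2\le Cr^2\int_{B_r}|\nabla f|^2.\tag{6}$$
Let $\sigma\le1/4$ and $w=w_\pm$. Suppose that, at a.e. time of $Q_{r/2}$, the function $w$ vanishes on a fraction at least $\lambda$ of every cube $B_{\sigma r}(y)$ with $y\in B_{r/2}$. Summing (6) over such cubes and using (3) gives
$$\int_{Q_{r/2}}w^2\le C\lambda^{-1}\sigma^2\int_{Q_r}w^2.\tag{7}$$

**Lemma 3.** *For a.e. $x\in\Omega$, every compact $I\subset(0,T)$ and every $N$,*
$$\sup_{t\in I}\ \min_\pm\int_{Q_r(x,t)}w_\pm^2=O(r^N)\qquad\text{as }r\to0.$$

*Proof.* Let $x$ be a Lebesgue point of the $L^1(0,T)$-valued map $x\mapsto|\nabla v(x,\cdot)|^2$. Then
$$E:=r^{-d}\int_{Q_r(x,t)}|\nabla v|^2\to0\quad\text{uniformly in }t\in I.$$
Fix $\sigma$. We claim that, when $E$ is small enough, (7) applies to one of $w_\pm$, with $\lambda$ independent of $\sigma$.

Rescale to $r=1$ and choose a slice $t_1$ with $\int_{B_1}|\nabla v(t_1)|^2\le E$. By symmetry, assume $[v(t_1)]_{B_1}\le(\theta_++\theta_-)/2$. Then $v(t_1)\le\theta_+-c$ outside a set of measure $CE$.

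Put $U_+=a^*+\alpha\theta_+$. Where $v\le\theta_+$, the measure $\nu$ is carried by $(-\infty,a^*]$, and so $\theta_+-v\le C(U_+-U)$. Also, $\partial_tU=\Delta v$ shows that $U^\sigma(y,\cdot)$ oscillates by at most $C_\sigma\sqrt E$. For small $E$ we therefore get
$$U^\sigma\le U_+-c\quad\text{on }B_{1/2}\times(-1,1),$$
with $c$ independent of $\sigma$. Since $U$ is bounded and $U\ge U_+$ on $\{w_+>0\}$, the claim follows.

Thus, for small $r$, halving $r$ multiplies $\int_{Q_r}w_+^2\cdot\int_{Q_r}w_-^2$ by at most $C\sigma^2$. As $\sigma$ is arbitrary, the lemma follows. ∎

## 4. A stopping-time lemma

Subdivide $(0,1)^d$ into $5$-adic cubes. Let $D_j(y)$ be the cube of generation $j$, with side $5^{-j}$, that contains $y$. Let $3D$ be the concentric triple of $D$. For a function $W$, put $M(D)=\operatorname{ess\,sup}_{3D}W$. Then $M(D_j(y))$ is nonincreasing in $j$.

**Lemma 4.** *Let $W\in H^1(B_3)$ satisfy $0<W\le C_0$ and $\Delta W\ge-C_025^nW$. Outside a set of measure $Ce^{-cn}$, every $y\in(0,1)^d$ with $M(D_{2n}(y))>5^{-48n}$ has an index $j\in[n,2n)$ such that*
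$$[W]_{D_i(y)}\ge c\,M(D_j(y))\qquad\text{for all }i\ge j.$$
*The constants depend only on $d$ and $C_0$.*

*Proof.* Let $D$ have side $r\le5^{-n}$, and let $D'$ be its central child. Then
$$M(D')\le C_1[W]_D,\qquad r\,[|\nabla W|]_D\le CM(D).\tag{8}$$
The first bound is the mean value inequality for the subharmonic function $W(y)\cosh(\sqrt{C_0}\,5^ny_{d+1})$. The second is Caccioppoli's inequality.

Call $D$ *balanced* if its generation lies in $[n,2n)$ and $M(D)\le K[W]_D$. The constant $K\ge1$ is chosen next.

*Most points lie in many balanced cubes.* Put $\vartheta=5^{-d}/4$. The events "$D_{j+1}(y)$ is the central child of $D_j(y)$" are independent, each with probability $4\vartheta$. Outside a set of measure $e^{-cn}$, at least $2\vartheta n$ of them occur for $j\in[n,2n)$.

If such an event occurs and $D_j(y)$ is not balanced, then (8) shows that $M$ decreases by a factor at least $K/C_1$. For the points under consideration, $M$ stays between $5^{-48n}$ and $C_0$. For large $K$, this decrease therefore happens at most $\vartheta n$ times. So these points lie in at least $\vartheta n$ balanced cubes.

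*Stopping in a balanced cube.* Let $D$ be balanced, of generation $j$. For $L\in\big[\frac14[W]_D,\frac12[W]_D\big]$ and $y\in D$, put
$$i_D(y)=\inf\{i\ge1:[W]_{D_{j+i}(y)}<L\}.$$
The set $\{i_D<\infty\}$ is a disjoint union of stopping cubes, on each of which the mean of $W$ is below $L$. Hence
$$[W]_D|D|\le\tfrac12[W]_D|D|+K[W]_D\,|\{i_D=\infty\}|,$$
which gives $|\{i_D<\infty\}|\le(1-\frac1{2K})|D|$.

If $i_D(y)=i$, then $L$ lies between $[W]_{D_{j+i}(y)}$ and $[W]_{D_{j+i-1}(y)}$. Poincaré's inequality and (8) give
$$\int|\{i_D=i\}|\,dL\le\int_D\big|[W]_{D_{j+i}(y)}-[W]_{D_{j+i-1}(y)}\big|\,dy\le CK5^{-i}[W]_D|D|.$$
We can therefore fix $L$ so that $\int_{\{i_D<\infty\}}2^{i_D}\le CK|D|$. By Hölder's inequality, for a small constant $\gamma>0$,
$$
\int_{\{i_D<\infty\}}2^{\gamma i_D}\le(CK)^\gamma\Big(1-\frac1{2K}\Big)^{1-\gamma}|D|\le|D|.\tag{9}
$$

*Iteration.* For any $5$-adic cube $D$, let $N_D(y)$ count the balanced cubes $D''$ with $y\in D''\subset D$. Let $X_D$ be the set of $y\in D$ for which $i_{D''}(y)<\infty$ for all these cubes. We claim that
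$$\int_{X_D}2^{\gamma N_D}\le|D|.$$
This is trivial in generations $\ge2n$, and we argue by downward induction. If $D$ is not balanced, sum over its children. If $D$ is balanced, then $X_D$ is covered by the sets $X_{\hat D}$ of its stopping cubes $\hat D$. On these, $N_D\le i_D+N_{\hat D}$, so (9) proves the claim.

For $D=(0,1)^d$ we obtain $|X_D\cap\{N_D\ge\vartheta n\}|\le2^{-\gamma\vartheta n}$. Every remaining point lies in a balanced cube whose stopping time is infinite at that point. This is the assertion, with $c=1/(4K)$ in the lower bound. ∎

## 5. Proof of Theorem 1

For large $n$, put
$$\rho=5^{-3n},\qquad\delta=\rho^8.$$
The set $\{\phi>\theta_+-\delta\}$ consists of an interval $I_\delta\ni a$ and a half-line. Since $\phi'(a)=0$, we have $|I_\delta|\ge c\sqrt\delta=c\rho^4$. Define
$$P_\delta(z)=|I_\delta\cap(-\infty,z)|/|I_\delta|.$$
Let $\tilde P_\delta$ be its mirror image, which decreases from $1$ to $0$ near $b$. Put $p=\overline{P_\delta}$ and $q=\overline{\tilde P_\delta}$. The product $pq$ detects both mixtures and the unstable branch. Note that $q=0$ wherever $w_+>0$.

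Take $g=|I_\delta|^{-1}1_{(\theta_+-\delta,\infty)}$, with $G$ and $\Gamma$ vanishing near $-\infty$. Both $G-P_\delta$ and $\Gamma(\phi)$ lie between $0$ and $C\rho^{-4}(\delta+(\phi-\theta_+)_+)$. Thus $m^g\ge0$ gives, for $s<t$,
$$
p^\rho(y,t)\le p^\rho(y,s)+C\rho^{-4}[\delta+w_+(s)]_{B_\rho(y)}+C\rho^{-6}\int_s^t[\delta+w_+(\tau)]_{B_\rho(y)}\,d\tau.\tag{10}
$$
The same inequality holds for $q$ and $w_-$.

**Lemma 5.** *Suppose, after rescaling, that $\min_\pm\int_{Q_4}w_\pm^2\le\delta^2\rho^d$. Put $Z(t)=\int_{(0,1)^d}p^\rho q^\rho(y,t)\,dy$. There is a constant $c_0>0$ such that, for large $n$,*
$$Z(t)\le Z(s)+Ce^{-c_0n}\qquad(0\le s<t\le1).$$

*Proof.* By symmetry, assume that $w_-$ is the small function. By (3), $[w_-(\tau)]_{B_\rho(y)}\le C\delta$ for $y\in(0,1)^d$ and $|\tau|<2$. So (10) for $q$ gives
$$q^\rho(y,t)\le q^\rho(y,\tau)+C\rho^2\qquad(-2<\tau<t).\tag{11}$$

Fix a slice $s_0\in(-2,-1)$. Put $\Lambda=25^n$ and $\zeta(\tau)=\min(1,e^{\Lambda\tau})$, and define
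$$W=\delta^3+\int_{s_0}^t\zeta\,w_+^2\,d\tau,\qquad Y=\int_{s_0}^t\zeta\,|\nabla w_+|^2\,d\tau.$$
Multiply (2) by $\zeta$ and integrate in time. Since $\zeta'\le\Lambda\zeta$ and $\zeta(s_0)\le\delta^3$, we obtain
$$\Delta W\ge2Y-C\Lambda W.$$
So Lemma 4 applies to $W$, and $5^{-48n}=\delta^2$. Testing the last inequality with a cutoff also gives
$$\int_{2D}Y\le Cr^{-2}M(D)|D|\qquad\text{if $D$ has side }r\le5^{-n}.\tag{12}$$

We distinguish three kinds of points $y\in(0,1)^d$.

*Points with $M(D_{2n}(y))\le\delta^2$.* Here $W\le\delta^2$ on $B_{2\rho}(y)$, so $\int_s^t[w_+]_{B_\rho(y)}\,d\tau\le\delta$. Since $\zeta\ge\frac12$ on $(s-4\rho^2,s)$, inequality (3) gives $[w_+(s)]_{B_\rho(y)}\le C\delta/\rho$. By (10) and (11),
$$p^\rho q^\rho(y,t)\le p^\rho q^\rho(y,s)+C\rho^2.$$

*The exceptional points of Lemma 4.* They contribute at most $Ce^{-cn}$ to $Z(t)$.

*The remaining points.* Each lies in a cube $D$ of generation in $[n,2n)$ with $M(D)>\delta^2$ and $[W]_{D_{3n}(y)}\ge cM(D)$. Since $D_{3n}(y)\subset B_\rho(y)$, for large $n$ we have
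$$[W-\delta^3]_{B_\rho(y)}\ge cM(D).$$
At time $\tau$, the function $w_+$ vanishes on a fraction at least $cq^\rho(y,\tau)$ of $B_\rho(y)$. So (6) and (11) give
$$\big(q^\rho(y,t)-C\rho^2\big)\,[w_+^2(\tau)]_{B_\rho(y)}\le C\rho^2\,[|\nabla w_+(\tau)|^2]_{B_\rho(y)}.$$
Integrating against $\zeta\,d\tau$ yields
$$q^\rho(y,t)\le C\rho^2+C\rho^2M(D)^{-1}[Y]_{B_\rho(y)}.$$
By (12), the integral of the right side over $D$ is at most $C(\rho/r)^2|D|\le C25^{-n}|D|$. Summing over all cubes of the $n$ generations, these points contribute at most $Cn25^{-n}$ to $Z(t)$. ∎

We now prove the theorem. Restrict $n$ to a subsequence along which $P_\delta(a)$ and $\tilde P_\delta(b)$ converge. Then $P_\delta$ and $\tilde P_\delta$ converge pointwise. Hence $p\to p_*$ and $q\to q_*$, where
$$\nu((a,\infty))\le p_*\le\nu([a,\infty)),\qquad \nu((-\infty,b))\le q_*\le\nu((-\infty,b]).$$
For each slice $t$ and any radii $r_n\to0$,
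$$\big[\,|p(\cdot,t)-p_*(x,t)|\,\big]_{B_{r_n}(x)}\to0\quad\text{for a.e. }x,\tag{13}$$
and likewise for $q$. To see this, apply Lebesgue's differentiation theorem to $p_*$ and to the functions $\sup_{n\ge N}|p-p_*|$, which decrease to zero.

Fix slices $0<s<t<T$ and a point $x$ as in Lemma 3. Put $R=e^{-c_0n/3}$. Divide $[s,t]$ into $O(R^{-2})$ intervals of length at most $R^2$, with endpoints in $\mathcal T$. Rescale each interval by $R$ around $x$ and its left endpoint.

The number $\delta^2\rho^d$ is a fixed power of $R$. So for large $n$, Lemma 3 verifies the hypothesis of Lemma 5 on every interval. The resulting inequalities telescope, with total error $O(R^{-2}e^{-c_0n})=O(R)$. Letting $n\to\infty$ and using (13), we obtain
$$p_*q_*(x,t)\le p_*q_*(x,s)\qquad\text{for a.e. }x.$$

Let $s\to0$. By (5), $p_*q_*(\cdot,t)=0$ a.e. on $S$. Thus $\nu_{x,t}$ is carried by $(-\infty,a]$ or by $[b,\infty)$, and by (E2) it is a Dirac mass. This gives local convergence in measure on $S\times(0,T)$, and a.e. convergence along a further subsequence. ∎

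We record that $p_*q_*=0$ also forces $p_*=1_{\{u\ge b\}}$ on $S\times(0,T)$.

## 6. Proof of Theorem 2

Now $\nu=\delta_u$ a.e., so part 1 follows from Theorem 1 and Lemma 1.

### 6.1. Steps and slices

A *step* is a smooth nondecreasing $g$ that equals $0$ to the left and $1$ to the right of a compact interval $J$, where $\theta_\pm\notin J$. Normalize $G,\Gamma$ to vanish near $-\infty$. Let $\tilde G,\tilde\Gamma$ correspond to $g-1$ and vanish near $+\infty$.

If $J\subset(\theta_-,\theta_+)$, put $\ell=G(b)>0$ and $\tilde\ell=\tilde G(a)>0$. Otherwise put $\ell=\tilde\ell=0$. Define
$$F=G(u)-\ell\chi,\qquad\tilde F=\tilde G(u)-\tilde\ell(1-\chi).$$
Checking each branch shows that $F\ge c\Gamma(v)\ge0$, with $F=0$ where $v\le\min J$. Likewise $\tilde F\ge c\tilde\Gamma(v)\ge0$, with $\tilde F=0$ where $v\ge\max J$. Moreover,
$$
\partial_tF-\Delta\Gamma(v)=-m^g-\ell\,\partial_t\chi,\qquad
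\partial_t\tilde F-\Delta\tilde\Gamma(v)=-m^g+\tilde\ell\,\partial_t\chi.\tag{14}
$$

In a cylinder rescaled to $Q_1$, let $\pi_t$ be the distribution of $u(\cdot,t)$ under $\psi\,dx$. Put
$$k(t)=\int\psi\,v(t),\quad\lambda(t)=\int\psi\,\chi(t),\quad e(t)=\int_{B_1}|\nabla v(t)|^2,\quad E=\int_{-1}^1e(t)\,dt.$$
For $s<t$ and any entropy, the definition of $m^g$ gives
$$
-C_g\big(m(Q_1)+\sqrt E\big)\le\int G\,d\pi_t-\int G\,d\pi_s\le C_g\sqrt E.\tag{15}
$$
The upper bound also holds for $H_\delta$.

Call a sequence of slices *flat* if $e(t)\to0$ along it. By Poincaré's inequality, every limit of the corresponding $\pi_t$ has the form
$$(1-\lambda)\delta_{\beta_0(k)}+\lambda\delta_{\beta_1(k)},$$
where $\beta_0,\beta_1$ are the inverses of $\phi$ on the stable branches. Here $\lambda=0$ if $k<\theta_-$, and $\lambda=1$ if $k>\theta_+$. The limiting mean of $U$ is
$$\mathcal U(k,\lambda)=(1-\lambda)\beta_0(k)+\lambda\beta_1(k)+\alpha k.$$
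Extend $\beta_0,\beta_1$ continuously to $\mathbb R$, keeping $\beta_1-\beta_0$ constant on each side of $[\theta_-,\theta_+]$. Then $\mathcal U$ is strictly increasing in each variable.

### 6.2. Finitely many switches

Let $X_r$ be the parabolic mollification of $\chi$ at scale $r$, with a kernel $\psi(x)\omega(t)$ supported in $Q_1$ and $\omega$ even. We claim that there is $\epsilon_0>0$ such that, at every point $P$ with $Q_r(P)\Subset Q$,
$$|\partial_tX_r(P)|\le Cr^{-d-2}m(Q_r(P))\qquad\text{if }X_r(P)\le\epsilon_0.\tag{16}$$
Rescale to $r=1$. The claim is trivial if $m(Q_1)\ge\epsilon_0$, so assume $m(Q_1)<\epsilon_0$. Put $\eta=(\theta_+-\theta_-)/8$.

If $\epsilon_0$ is small enough, then $k(t)$ oscillates by at most $\eta$. Otherwise, take counterexamples with $\epsilon_0\to0$. They have slices $t_0$ with $\lambda(t_0)+e(t_0)\to0$, and slices $t_1$ with $|k(t_1)-k(t_0)|\ge\eta/2$. Along a subsequence, $\pi_{t_0}\to\delta_{z_0}$ with $z_0\le a$. By (15) and Lemma 2, also $\pi_{t_1}\to\delta_{z_0}$. This is a contradiction.

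Hence either $k(t)\le\theta_+-3\eta$ for all $t$, or $k(t)\ge\theta_-+3\eta$ for all $t$.

In the first case, use a fixed step with $J\subset(\theta_+-\eta,\theta_+)$. Then $F$ and $\Gamma(v)$ vanish outside $\{|v-k(t)|>\eta\}$. This set has measure at most $CE\le Cm(Q_1)$ in $Q_1$. Testing the first equation in (14) with $\psi\omega$ proves (16). In the second case, use the second equation with $J\subset(\theta_-,\theta_-+\eta)$.

Since $\chi\in\{0,1\}$, the functions $\min(X_r/\epsilon_0,1)$ converge to $\chi$ in $L^1_{\rm loc}$. So (16) gives
$$|\partial_t\chi|\le Cm.$$
By slicing, the number of switches of $\chi(x,\cdot)$ is locally integrable in $x$. The measures $\mu^+$ and $\mu^-$ are $dx$ times the counting measures of the upward and downward switches.

### 6.3. The relay law

The initial condition follows from (5). The values of $\chi$ on $\{v>\theta_+\}$ and $\{v<\theta_-\}$ are forced by $v=\phi(u)$.

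Let $I$ be an open interval with rational endpoints, and let
$$V=\{x:w_+(x,\cdot)=0\text{ a.e. on }I\}.$$
At a density point $x$ of $V$, inequality (7) holds with $\lambda=\frac12$ for any $\sigma$, once $r$ is small. Hence $\int_{Q_r(x,t)}w_+^2=O(r^N)$ for all $N$, locally uniformly in $t\in I$.

By (3) and (10), for slices $s<t$ in $I$ and large $n$ we get $p^\rho(x,t)\le p^\rho(x,s)+O(\rho^2)$. By (13) and $p_*=\chi$, the function $\chi(x,\cdot)$ is nonincreasing on $I$ for a.e. $x\in V$. With the mirror statement, this proves part 2.

### 6.4. The dissipation of a switch

We prove that every step satisfies
$$m^g\ge\ell\mu^-.\tag{17}$$
The Besicovitch differentiation theorem holds for the nested centred rectangles $Q_r$ [G, Ch. I]. The measure $\mu^-$ is singular with respect to both $\mu^+$ and Lebesgue measure. So at $\mu^-$-a.e. point $P$, with $\ell_P=\frac{dm^g}{d\mu^-}(P)$,
$$
\int_{Q_r}(1+|\nabla v|^2)+\mu^+(Q_r)+|m^g-\ell_P\mu^-|(Q_r)=o\big(\mu^-(Q_r)\big).\tag{18}
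$$
Put $\Theta(P,r)=r^{-d}\mu^-(Q_r(P))$. At $\mu^-$-a.e. $P$ it stays bounded as $r\to0$, because the number of switches is locally integrable.

**Claim.** *At $\mu^-$-a.e. $P$, we have $\liminf_{r\to0}\Theta(P,r)=0$.*

Suppose not. By Egorov's theorem there is a compact set $\Sigma$ of downward switch points, with $\mu^-(\Sigma)>0$, on which, uniformly for small $r$,
$$\Theta(P,r)\ge c_1>0,\qquad r^{-d}\Big(\mu^+(Q_r)+\int_{Q_r}|\nabla v|^2\Big)\to0.$$

We first show that $|t-t'|\le|x-x'|^2$ for sufficiently close points $(x,t),(x',t')\in\Sigma$. Otherwise there are such pairs with $h=t'-t>|x-x'|^2$ and $h\to0$. Rescale around $(x,t)$ with $r=4\sqrt h$. Choose flat slices in
$$(t-h,\,t-\tfrac h2),\qquad(t+\tfrac h3,\,t+\tfrac{2h}3),\qquad(t'+\tfrac h2,\,t'+h),$$
and let $(k_i,\lambda_i)$, $i=1,2,3$, be their limits along a subsequence.

The lower bound on $\Theta$ at radius $\sqrt h/2$ gives $\lambda_1>\lambda_2>\lambda_3$. In particular $k_1\ge\theta_-$. Conservation of $U$ gives $\mathcal U(k_1,\lambda_1)=\mathcal U(k_2,\lambda_2)$, so $k_2>k_1\ge\theta_-$. Take a step with $J\subset(\theta_-,\min(k_2,\theta_+))$. The upper bound in (15), applied to $\tilde G$, gives
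$$\tilde\ell(1-\lambda_3)\le\tilde\ell(1-\lambda_2),$$
a contradiction.

We may shrink $\Sigma$, keeping positive measure, so that $|t-t'|\le|x-x'|^2$ for all its pairs. Its projection to $\Omega$ has positive measure. Rescale around a point of $\Sigma$ that lies over a density point of the projection, and let $r\to0$.

All but a vanishing fraction of $B_1$ switches down during $[-1,1]$, while upward switches are negligible. So $\lambda(s)\to1$ for $s\in(-2,-1)$, and $\lambda(t)\to0$ for $t\in(1,2)$. By (4) with a fixed small $\delta$, the mean of $H_\delta$ increases by a fixed amount. This contradicts the upper bound in (15), used on $(-2,2)$, and proves the claim.

Now fix a point $P$ where the claim and (18) hold. Starting from a radius with small $\Theta$, halve the radius until
$$\mu^-(Q_{r/2})\ge2^{-d-3}\mu^-(Q_r).\tag{19}$$
The process stops because $\mu^-(Q_r)\ge r^{d+2}$ for small $r$, and each halving decreases $\Theta$. We obtain radii $r\to0$ satisfying (19), with $\Theta\to0$. Rescale these cylinders to $Q_1$.

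Both $|\partial_t\chi|(Q_1)$ and $E$ tend to zero. Along a subsequence, $\lambda(t)$ and $\int\psi\,U(t)$ therefore converge uniformly to constants. By strict monotonicity of $\mathcal U$, the means $k(t)$ converge to the same number $k_*$ along all flat sequences of slices.

So for each $\eta>0$ there is $e_0>0$ such that, eventually, $|k(t)-k_*|\le\eta$ whenever $e(t)\le e_0$. The other slices have total length at most $E/e_0$. By Poincaré's inequality and (18),
$$|Q_1\cap\{|v-k_*|>2\eta\}|\le C_\eta E=o(\mu^-(Q_1)).$$

Let $\xi\ge0$ be a cutoff in $Q_1$ that equals $1$ on $Q_{1/2}$. Suppose $k_*>\theta_-$. Test the second equation in (14) with $\xi$, using an auxiliary step with $J\subset(\theta_-,\min(k_*,\theta_+))$. This gives $\int\xi\,d\mu^-=o(\mu^-(Q_1))$, contradicting (19).

Hence $k_*\le\theta_-$. For the given step we may assume $J\subset(\theta_-,\theta_+)$, since otherwise $\ell=0$. The first equation in (14) and (18) then give
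$$(\ell_P-\ell)\int\xi\,d\mu^-=o(\mu^-(Q_1)).$$
By (19), $\ell_P=\ell$. This proves (17).

### 6.5. Thresholds and energy

By (14), (17) and the mirror image of (17), every step satisfies
$$\partial_tF\le\Delta\Gamma(v),\qquad\partial_t\tilde F\le\Delta\tilde\Gamma(v).$$
Write $f_h(x,t)=f(x,t-h)$. Call a family of sets *negligible* if their measure is $o(h)$ in each compact subset of $Q$.

Let $\varphi^h\ge0$ be supported in a fixed compact subset of $Q$, with $\varphi^h\to\varphi$ in $L^2_tH^1_x$. Integrating the inequality for $F$ over $(t-h,t)$ and testing with $\varphi^h$ gives
$$
\limsup_{h\to0}\frac1h\int(F-F_h)\,\varphi^h\le-\int\nabla\Gamma(v)\cdot\nabla\varphi.\tag{20}
$$
The same argument applies to $\tilde F$ and to every entropy.

*Large increments of $v$ are negligible.* Given $k<k'$, take a step with $J\subset(k,k')$. Put $\varphi^h=\xi f(v_h)$, where $0\le\xi\in C_c^\infty(Q)$. Here $f\ge0$ is smooth, equals $1$ on $(-\infty,k]$, and vanishes on $[\min J,\infty)$.

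Then $F_h\varphi^h=0$, and the right side of (20) vanishes. So $\{v_h\le k,\ v\ge k'\}$ is negligible. Using the mirror statement and finitely many pairs of levels, $\{|v-v_h|>\eta\}$ is negligible for every $\eta>0$.

*Switches away from the thresholds are negligible.* Put $A_h^\pm=\{\chi-\chi_h=\pm1\}$. By dominated convergence in $x$, we have $h^{-1}1_{A_h^\pm}\rightharpoonup\mu^\pm$.

For small $\eta$, take a step with $J\subset(\theta_-,\theta_-+\eta)$. Let $f$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,\max J]$ and to $1$ on $[\theta_-+\eta,\infty)$. Apply (20) to $\tilde G(u)$ with $\varphi^h=\xi f(v)f(v_h)$. The right side again vanishes, so
$$\limsup_{h\to0}\frac1h\int\xi\,f(v)f(v_h)\,(\chi_h-\chi)\le0.$$
Any weak limit of $h^{-1}f(v)f(v_h)1_{A_h^-}$ is therefore bounded by $\mu^+$. It is also bounded by $\mu^-$, so it vanishes.

On $A_h^-$ we always have $v_h\ge\theta_-$. Outside a negligible subset, we now also have $\min(v,v_h)\le\theta_-+\eta$ and $|v-v_h|\le\eta$. With the mirror statement, this proves
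$$
\frac1h\int_{K\cap A_h^\pm}\big(|v-\theta_\pm|+|v_h-\theta_\pm|\big)\to0\qquad\text{for compact }K\subset Q.\tag{21}
$$
This gives part 3, because the points $x$ with two switches less than $2h$ apart contribute $o(1)$ by dominated convergence.

Finally, on each stable branch $\Psi$ is a convex function of $U$ with derivative $v$. So where $\chi=\chi_h$,
$$v_h(U-U_h)\le\Psi(u)-\Psi(u_h)\le v(U-U_h).$$
By (21), outside negligible sets, $(u_h,u)$ is arbitrarily close to $(a,a^*)$ on $A_h^+$ and to $(b,b^*)$ on $A_h^-$. At these pairs, both outer expressions exceed the middle one by $\kappa_+$ and $\kappa_-$ respectively. Hence, up to errors that are $o(h)$ in $L^1_{\rm loc}$,
$$v_h(U-U_h)\le\Psi(u)-\Psi(u_h)+\kappa_+1_{A_h^+}+\kappa_-1_{A_h^-}\le v(U-U_h).$$
Divide by $h$ and test with $\xi\ge0$. Since $\partial_tU=\Delta v$, both outer terms converge to $-\int\nabla v\cdot\nabla(\xi v)$. This proves part 4. ∎
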